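# Large-data global solutions of the compressible Navier–Stokes–Vlasov–Fokker–Planck system with density-dependent friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous compressible fluid coupled to Brownian particles through a friction force proportional to the fluid density. In dimensions $d=2,3$, global solutions were known only near equilibrium. On the torus, with pressure $c_0n^\gamma$ and $\gamma>d$, we construct global weak solutions for all finite-energy data, including data with vacuum. We prove that every such solution converges to equilibrium. For $\gamma<3d/(d+2)$ we show that existence in the same class fails. The main new estimate bounds the product of the fluid and particle densities by combining compensated integrability with the Cramér–Rao inequality.

## 1. Introduction

Let $d\in\{2,3\}$, $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $v\in\mathbb R^d$. We study

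$$
\begin{aligned}
&\partial_tF+v\cdot\nabla_xF=n\,\operatorname{div}_v\big(\nabla_vF+(v-u)F\big),\\
&\partial_tn+\operatorname{div}(nu)=0,\\
&\partial_t(nu)+\operatorname{div}(nu\otimes u)+\nabla p(n)-\mathcal Au=n(j-\rho u).
\end{aligned}\tag{1}
$$

Here $n$ and $u$ are the fluid density and velocity, and $F$ is the particle distribution. We write

$$\rho=\int F\,dv,\qquad j=\int vF\,dv,\qquad p(n)=c_0n^\gamma,\qquad \mathcal A=\mu\Delta+\xi\nabla\operatorname{div},$$

with $c_0,\mu>0$, $\xi\ge0$ and $\gamma>1$. This is the viscous version of the model of Carrillo, Goudon and Lafitte [2].

### Previous results

Li, Mu and Wang [6] proved global existence and decay of strong solutions of (1) for small $H^4$ perturbations of equilibrium. Li, Ni and Wu [7] lowered the regularity to $H^2$ and obtained optimal decay rates. Li, Ni and Wang [8] obtained estimates uniform in the viscosity. All these results require small data. In one space dimension, Li and Shou [9] proved large-data existence and convergence to equilibrium with density-dependent drag and viscosity.

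In higher dimensions, the large-data results concern different systems.

- Mellet and Vasseur [11] constructed weak solutions for $\gamma>3/2$ and bounded $F_0$ when the friction coefficient is constant. They pointed out that a density-dependent coefficient is physically more relevant [12].
- Wang and Yu [15] treated density-dependent friction for an incompressible fluid, whose density stays bounded, without Brownian motion.
- Choi and Shvydkoy [3] treated a spatially mollified coupling in dimensions one and two, with particular degenerate viscosities.

The difficulty with (1) is that the maximum principle bounds $F$ only in terms of $\int\|n\|_{L^\infty}dt$, which is unavailable for weak solutions. The energy gives $n\in L^\gamma$ and $\rho\in L\log L$. These bounds do not make $n\rho$ integrable for any finite $\gamma$, so they do not even define the coupling terms.

### Main results

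Put $Q_T=(0,T)\times\mathbb T^d$, $M_w(v)=(2\pi)^{-d/2}e^{-|v-w|^2/2}$ and $\Pi=p/(\gamma-1)$. For $f=f(v)\ge0$ and $w\in\mathbb R^d$, define

$$
H(f)=\int f\Big(\log f+\frac{|v|^2}2\Big)dv,\qquad
I(f|w)=\int\frac{|\nabla f+(v-w)f|^2}{f}\,dv,
$$

with $I=\infty$ if $f\notin W^{1,1}_{\rm loc}$. The energy and the viscous dissipation are

$$
E(n,m,F)=\int\Big(\frac{|m|^2}{2n}+\Pi(n)+H(F)\Big)dx,\qquad
\mathcal D(u)=\mu|\nabla u|^2+\xi|\operatorname{div}u|^2 .
$$

Data $(n_0,m_0,F_0)$ are *admissible* if $n_0,F_0\ge0$, $n_0\not\equiv0$, $m_0=0$ on $\{n_0=0\}$, and $n_0^\gamma$, $|m_0|^2/n_0$ and $F_0(1+|v|^2+|\log F_0|)$ are integrable. We denote their energy by $E_0$ and set

$$\bar n=\int n_0,\qquad \bar\rho=\iint F_0,\qquad U=\frac{\int m_0+\iint vF_0}{\bar n+\bar\rho}.$$

**Definition.** A *weak solution* on $[0,T]$ is a triple with $n,F\ge0$ and $u\in L^2(0,T;H^1)$ such that:

1. $n$, $m=nu$ and $F$ are weakly continuous in time in $L^\gamma$, $L^{2\gamma/(\gamma+1)}$ and $L^1$ respectively, and take the initial values.
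2. For every $t\in[0,T]$, with the convention $nI=0$ on $\{n=0\}$,
$$E(t)+\int_0^t\!\!\int\big(\mathcal D(u)+nI(F|u)\big)\le E_0.\tag{2}$$
3. $n\rho\in L^1(Q_T)$.
4. The equations (1) hold in the sense of distributions.

By Lemma 4 below, conditions 2 and 3 make the friction force and the Fokker–Planck flux integrable. No renormalization or defect measure enters the definition.

**Theorem 1 (existence).** *Let $\gamma>d$. For all admissible data, (1) has a global weak solution.*

**Theorem 2 (convergence to equilibrium).** *Let $\gamma>d$. There is $q=q(d,\gamma)>1$ such that every global weak solution satisfies*

$$\sup_{s\ge0}\int_s^{s+1}\!\!\int\big(n^{\gamma+1}+(n\rho)^q\big)\le C,\tag{3}$$

*where $C$ depends on the data only through $E_0,\bar n,\bar\rho$. As $s\to\infty$,*

$$\int_s^{s+1}\Big(\|n-\bar n\|_{L^{\gamma+1}}^{\gamma+1}+\|u-U\|_{H^1}^2+\big\|(1+|v|)(F-\bar\rho M_U)\big\|_{L^1}\Big)dt\to0 .\tag{4}$$

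*Moreover, $n(s)\to\bar n$ in $L^a$ for $1\le a<\gamma$, $m(s)\rightharpoonup\bar nU$ in $L^{2\gamma/(\gamma+1)}$, and $F(s)\rightharpoonup\bar\rho M_U$ in $L^1$.*

**Theorem 3 (failure for small $\gamma$).** *Let $1<\gamma<3d/(d+2)$. There are admissible data, arbitrarily close to $(1,0,M_0)$ in relative energy, with no weak solution on any interval $[0,T]$. More precisely, for these data, conditions 1 and 2 and the two local mass conservation laws imply*

$$\int_{Q_T}\int_{|v|\le1}nF=\infty .$$

To our knowledge, Theorems 1 and 2 are the first global large-data results for (1) in more than one dimension. They cover, for example, the Tait law for water, where $\gamma\approx7$. In three dimensions Theorem 3 applies to all $\gamma<9/5$. Thus Theorem 1 cannot extend to the range $\gamma>3/2$ familiar from the uncoupled fluid equations.

The exponent $\gamma=d$ is critical for scaling. The kinetic equation is invariant under $(F,n,u)\mapsto(F,\lambda n,u)(\lambda t,\lambda x)$, which preserves the $L^\infty_tL^d_x$ norm of $n$ on $\mathbb R^d$. We do not settle the range $3d/(d+2)\le\gamma\le d$, and we claim neither uniqueness nor a convergence rate. Theorem 3 does not exclude weaker notions of solution.

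### Idea of the proof

Let $\vartheta$ be the smallest eigenvalue of the velocity covariance of the particles, and let $X=\iint n\rho$. Where $\vartheta$ is small, the Cramér–Rao inequality bounds $n\rho$ by the dissipation. Elsewhere we use Serre's compensated integrability, which bounds $\iint\rho^{1+1/d}\vartheta$ in terms of the $L^1$ norm of the friction force. That norm is at most $CX^{1/2}$. Together with a pressure estimate, this gives

$$X\le C(1+X)^{(d+1)/(2d)},$$

which closes because $d>1$. To construct solutions, we use a splitting scheme whose time steps are chosen to preserve this estimate.

Applying compensated integrability to kinetic moment tensors is due to Serre [13, 14]; see [16] for a recent application to the Vlasov–Poisson system. The compactness argument for the fluid density follows Lions [10] and Feireisl, Novotný and Petzeltová [5].

## 2. Preliminaries

In Sections 2–6 we assume $\gamma>d$. Constants $C$ depend only on the coefficients, on $\bar n,\bar\rho$, and on upper bounds for $E_0$ and the length of the time interval. The operator $\Delta^{-1}$ acts on the mean-free part of a function, and $\mathcal R_{il}=\partial_i\partial_l\Delta^{-1}$.

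### Known results used

**(T1) The uncoupled fluid** [10, Theorem 7.2]. For admissible $(n_0,m_0)$, the last two equations of (1) with zero force have a global distributional solution. It has the regularity and weak continuity stated in the Definition, and it satisfies the fluid energy inequality. By lower semicontinuity, that inequality holds at every time.

**(T2) Renormalization** [4, 10]. Suppose $n\ge0$ is weakly continuous in $L^\gamma$, $\gamma>2$, and solves the continuity equation with $u\in L^2H^1$. Then $n\in C([0,T];L^a)$ for $a<\gamma$, and

$$\partial_tb(n)+\operatorname{div}(b(n)u)=(b(n)-nb'(n))\operatorname{div}u$$

for $b(n)=n\log n$ and for $b(n)=Nn/(N+n)$, $N>0$.

**(T3) The commutator form of the div–curl lemma** [5]. Suppose $\beta_h\rightharpoonup\beta$ in $L^{a_1}$ and $m_h\rightharpoonup m$ in $L^{a_2}$, where $a_1,a_2<\infty$ and $1/a_1+1/a_2=1/a<1$. Then $\sum_l(\beta_h\mathcal R_{il}m_h^l-m_h^l\mathcal R_{il}\beta_h)$ converges weakly in $L^a$ to the same expression in $\beta,m$.

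**(T4) Compensated integrability** [13, 14]. Let $A$ be an integrable, compactly supported field of symmetric positive semidefinite $(d+1)\times(d+1)$ matrices on $\mathbb R^{d+1}$. If its row-wise divergence is a finite measure, then

$$\int(\det A)^{1/d}\le C_d\|\operatorname{Div}A\|_{\mathcal M}^{1+1/d}.$$

This form follows from the smooth case by mollification and Fatou's lemma.

**(T5) The Ornstein–Uhlenbeck flow** [1]. Let $f\ge0$ have finite entropy and second moment, with mass $\rho$ and momentum $j$. Let $\vartheta[f]$ be the smallest eigenvalue of

$$\Theta=\frac1\rho\int\Big(v-\frac j\rho\Big)\otimes\Big(v-\frac j\rho\Big)f\,dv,$$

with $\vartheta[0]=0$. Denote by $P^w_\tau f$ the solution of $\partial_\tau f=\operatorname{div}(\nabla f+(v-w)f)$. It has mass $\rho$ and covariance $e^{-2\tau}\Theta+(1-e^{-2\tau})\mathrm{Id}$, and

$$j[P_\tau^wf]=j-(1-e^{-\tau})(j-\rho w),\qquad \vartheta[P^w_\tau f]\le\vartheta[f]+2\tau .\tag{5}$$

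The entropy identity relative to $M_w$ reads

$$H(P^w_\tau f)+\int_0^\tau I(P^w_sf|w)\,ds=H(f)+w\cdot\big(j[P^w_\tau f]-j\big).\tag{6}$$

The Gaussian logarithmic Sobolev inequality and Pinsker's inequality give

$$\|f-\rho M_w\|_{L^1}\le\sqrt{\rho I(f|w)},\qquad \|M_w-M_{w'}\|_{L^1}\le|w-w'|.\tag{7}$$

### Elementary bounds

We have the pointwise inequality

$$F|\log F|+\tfrac14|v|^2F\le F\big(\log F+\tfrac12|v|^2\big)+Ce^{-|v|^2/16},$$

and Poincaré's inequality gives

$$\Big|\int m-\bar n\int u\Big|\le C\|n\|_{L^2}\|\nabla u\|_{L^2}.\tag{8}$$

Hence the energy inequality and mass conservation bound the total dissipation over $(0,\infty)$, and they imply

$$\sup_t\Big\{\int\Big(n^\gamma+\frac{|m|^2}n\Big)+\iint F(1+|v|^2+|\log F|)\Big\}+\int_0^T\|u\|_{H^1}^2\le C.\tag{9}$$

In particular, $m(t)$ is bounded in $L^{2\gamma/(\gamma+1)}$. The functions $F(t)$ lie in a weakly compact subset of $L^1$, so the functions $\rho(t)$ are uniformly integrable.

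**Lemma 4.** *Let $f\ge0$, $(1+|v|^2)f\in L^1$ and $I=I(f|w)<\infty$. Put $J=\nabla f+(v-w)f$ and $\vartheta=\vartheta[f]$. Then*

$$|j-\rho w|\le\int|J|\le\sqrt{\rho I},\qquad \int|v-w|^2f\le2d\rho+I,$$

*and $\rho\le4\vartheta I$ whenever $\vartheta\le1/2$.*

*Proof.* By Cauchy–Schwarz, $(1+|v|)J\in L^1$, which justifies the integrations by parts below. The first claim follows from $\int J=j-\rho w$.

With $K=\int|v-w|^2f$, we have $K-d\rho=\int(v-w)\cdot J\le\sqrt{KI}$. This gives the second claim.

Finally, let $\rho>0$ and let $e$ be a unit eigenvector of $\Theta$ for $\vartheta$. Then

$$\int\big(e\cdot(v-j/\rho)\big)(e\cdot J)\,dv=\rho(\vartheta-1).$$

Cauchy–Schwarz gives $\rho^2(1-\vartheta)^2\le\rho\vartheta I$. ∎

## 3. The main estimate

Define $r$ by $\frac1r=\frac1{\gamma+1}+\frac d{d+1}$. Since $\gamma>d$, we have $r>1$. Set

$$\Sigma=\rho^{1+1/d}\vartheta[F],\qquad \Gamma=n\,\Sigma^{d/(d+1)},\qquad \Psi(t)=1+\|u\|_{H^1}^2+\int(n^{\gamma+1}+\Sigma)\,dx .$$

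Young's inequality gives $\Gamma^r\le n^{\gamma+1}+\Sigma$. Thus, for $0<\delta\le1$,

$$\int(1+\Gamma^r)\,dx\le\Psi,\qquad n\rho\le\delta^{-1}\Gamma\quad\text{on }\{\vartheta[F]>\delta\}.\tag{10}$$

**Proposition 5.** *Let $(n,u,F)$ satisfy (9), with $m=nu$. Let $G$ be a finite vector measure on $Q_T$ such that*

$$
\begin{aligned}
&\partial_tn+\operatorname{div}m=0,&&\partial_tm+\operatorname{div}(m\otimes u)+\nabla p(n)-\mathcal Au=G,\\
&\partial_t\rho+\operatorname{div}j=0,&&\partial_tj+\operatorname{div}\!\int v\otimes vF\,dv=-G .
\end{aligned}\tag{11}
$$

*For every $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$,*

$$\iint\psi|n-\bar n|^{\gamma+1}\le C\int_0^T\big(|\psi'|\|m\|_{L^1}+\|u\|_{H^1}+\|u\|_{H^1}^2\big)dt+C\|G\|_{\mathcal M}.\tag{12}$$

*Moreover,*

$$\int_0^T\Psi\,dt\le C(1+\|G\|_{\mathcal M})^{1+1/d}.\tag{13}$$

*Proof.* Let $\eta_\epsilon\ge0$ be a spatial mollifier and put $\phi=\nabla\Delta^{-1}(n*\eta_\epsilon)$. Since $\gamma>d$,

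$$\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^\gamma}\le C,\qquad H^1\subset L^{2\gamma/(\gamma-2)}.$$

The continuity equation shows that $\phi$ is Lipschitz in time, and that

$$\|\partial_t\phi\|_{L^2}\le\|m\|_{L^2}\le C\|u\|_{H^1}.$$

Hölder's inequality gives $\int n|u|^2|\nabla\phi|\le C\|u\|_{H^1}^2$. Testing the fluid momentum equation with $\psi\phi$ therefore bounds $\iint\psi\,p(n)(n*\eta_\epsilon-\bar n)$ by the right side of (12). Let $\epsilon\to0$ using Fatou's lemma. Since $\int(n-\bar n)\,dx=0$ and

$$(p(n)-p(\bar n))(n-\bar n)\ge c_0|n-\bar n|^{\gamma+1},$$

we obtain (12).

Next put $\hat v=(1,v)$ and $A=\int\hat v\otimes\hat v\,F\,dv$, extended periodically in $x$. This tensor is positive semidefinite and satisfies $\operatorname{Div}_{t,x}A=(0,-G)$. Also

$$\det A=\rho^{d+1}\det\Theta\ge\Sigma^d .$$

Choose $0\le\chi\in C_c^\infty(\mathbb R^d)$ equal to one on the unit cube. If $\int|\psi'|\le2$, then (9) gives

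$$\|\operatorname{Div}(\psi\chi A)\|_{\mathcal M}\le C(1+\|G\|_{\mathcal M}).$$

Apply (T4) to $\psi\chi A$, and let $\psi\uparrow1$ both there and in (12). This proves (13). ∎

**Proof of (3).** Consider a weak solution on an interval $(s,s+1)$, and put $X=\iint n\rho<\infty$. By Lemma 4 and (2), the flux $nJ=n(\nabla_vF+(v-u)F)$ has $L^1$ norm at most $CX^{1/2}$. Testing the kinetic equation with cutoffs of $1$ and $v$ gives (11), with $G=n(j-\rho u)$ and $\|G\|_{L^1}\le CX^{1/2}$.

Lemma 4 and (10) give the pointwise inequality

$$n\rho\le4\delta\,nI(F|u)+\delta^{-1}\Gamma\qquad(0<\delta\le1/2).\tag{14}$$

Take $\delta=1/2$ and use (13). Then $X\le C(1+X)^{(d+1)/(2d)}$, so $X\le C$ and $\int\Psi\le C$.

Optimizing (14) in $\delta$ gives $n\rho\le C(\sqrt{nI\,\Gamma}+\Gamma)$. As $nI$ is bounded in $L^1$ and $\Gamma$ in $L^r$, estimate (3) follows with $q=2r/(r+1)$. ∎

## 4. The approximation scheme

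Fix $0<h\le1/64$ and let $t_0=0$. We alternate uncoupled evolution with instantaneous friction steps. Suppose that the state at time $t_{k-1}$ is admissible, with masses $\bar n,\bar\rho$ and energy at most $E_0$.

### The free step

Evolve the fluid by (T1) and the particles by free transport. Along this evolution put

$$Y(s)=\int_0^s\Psi(t_{k-1}+s')\,ds' .$$

Then $Y(s)\ge s$. Proposition 5 with $G=0$ gives $Y(1)\le C_*$, where $C_*\ge1$ is independent of $k$ and $h$.

Let $s_0=h^2/(2C_*)$. We claim that $sY'(s)\le2Y(s)$ on a subset of $(s_0,h)$ of positive measure. Otherwise $Y(s)/s^2$ would be increasing there, giving the contradiction

$$\frac{C_*}{h^2}\ge\frac{Y(h)}{h^2}\ge\frac{Y(s_0)}{s_0^2}\ge\frac1{s_0}=\frac{2C_*}{h^2}.$$

We may therefore stop at a time $t_k=t_{k-1}+h_k$, with $s_0<h_k<h$, at which $m=nu$ and

$$h_k\Psi_k\le2\int_{t_{k-1}}^{t_k}\Psi\,dt .\tag{15}$$

A subscript $k\ge1$ on a field denotes its value at the end of this free step. Since $h_k>s_0$, we have $t_k\to\infty$.

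### The friction step

At each point $x$ define

$$\kappa_k=\min(n_k,h^{-1/2}),\qquad a_k=1-e^{-h_k\kappa_k},\qquad w_k=\frac{n_ku_k+a_kj_k}{n_k+a_k\rho_k},$$

with $w_k=u_k$ where $n_k=0$. Keep $n_k$, and replace the fluid momentum and the particle distribution by

$$m_k^+=n_kw_k,\qquad F_k^+=P^{w_k}_{h_k\kappa_k}F_k .$$

By (5) and the inequality $a_k\le hn_k$,

$$j_k^+-j_k=n_k(u_k-w_k),\qquad |w_k-u_k|\le h\,|j_k-\rho_ku_k|.\tag{16}$$

For $t\in\mathcal T_k=(t_{k-1},t_k]$, define

$$\tilde F(t)=P^{w_k}_{(t-t_{k-1})\kappa_k}F_k .$$

Let $\tilde n,\tilde u,\tilde w,\tilde\kappa,\tilde\rho,\tilde\Gamma$ equal $n_k,u_k,w_k,\kappa_k,\rho_k,\Gamma_k$ on $\mathcal T_k$. Put $\tilde I=I(\tilde F|\tilde w)$, with $\tilde\kappa\tilde I=0$ where $\tilde\kappa=0$. Equations (6) and (16) give, pointwise in $x$,

$$\tfrac12n_k|w_k|^2+H(F_k^+)+\int_{\mathcal T_k}\tilde\kappa\tilde I\,dt=\tfrac12n_k|u_k|^2+H(F_k)-\tfrac12n_k|u_k-w_k|^2 .$$

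Thus the new state is admissible, has the same masses, and has energy at most $E_0$. The construction continues for all $k$.

### Uniform estimates

Let $(n_h,u_h,F_h)$ be the concatenation of the free steps, with $m_h$ and $F_h$ right-continuous in time. For $t\ge h$ it satisfies

$$E_h(t)+\int_0^t\!\!\int\mathcal D(u_h)+\int_0^{t-h}\!\!\int\tilde\kappa\tilde I\le E_0.\tag{17}$$

For $t<h$ the same holds without the last integral. Hence (9) holds uniformly in $h$.

The function $\tilde F$ also satisfies the kinetic bound in (9). Indeed, by (5), (6) and (16), for some $\sigma\in[0,1]$,

$$H(\tilde F(t))\le H(F_k)+\sigma n_k(u_k-w_k)\cdot w_k\le H(F_k)+\tfrac14n_k|u_k|^2 .$$

The approximate solution satisfies (11) with

$$G_h=\sum_k\delta_{t_k}\otimes\int_{\mathcal T_k}\tilde G\,dt,\qquad \tilde G=\tilde\kappa\int(v-\tilde w)\tilde F\,dv .\tag{18}$$

**Lemma 6.** *For every $T$, the functions $n_h$ are bounded in $L^{\gamma+1}(Q_T)$ and the functions $\tilde u$ are bounded in $L^2(0,T;H^1)$. Along any sequence $h\to0$, the functions*

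$$\Lambda_h=\tilde\kappa\int(1+|v-\tilde w|)\tilde F\,dv$$

*are bounded in $L^1(Q_T)$ and uniformly integrable.*

*Proof.* Work on $(0,t_K)$, where $T\le t_K\le T+1$. The quantity $X=\iint\tilde\kappa\tilde\rho$ is finite because $\tilde\kappa\le h^{-1/2}$. Lemma 4 and (17) give $\|G_h\|_{\mathcal M}\le CX^{1/2}$. By (15) and Proposition 5,

$$\iint(1+\tilde\Gamma^r)+\int\|\tilde u\|_{H^1}^2\le\sum_{k\le K}h_k\Psi_k\le2\int_0^{t_K}\Psi\le C(1+X)^{\frac{d+1}{2d}} .\tag{19}$$

Let $2\sqrt h\le\delta\le1/4$. Where $\vartheta[F_k]\le\delta$, equation (5) gives $\vartheta[\tilde F]\le2\delta$ throughout $\mathcal T_k$. Using Lemma 4 there and (10) elsewhere, we obtain

$$\tilde\kappa\tilde\rho\le8\delta\,\tilde\kappa\tilde I+\delta^{-1}\tilde\Gamma .\tag{20}$$

Taking $\delta=1/4$ gives $X\le C(1+X)^{(d+1)/(2d)}$. Hence $X$ and all terms in (19) are bounded. This proves the first two assertions.

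For measurable $S\subset Q_T$, inequality (20) now gives

$$\int_S\tilde\kappa\tilde\rho\le C\delta+C\delta^{-1}|S|^{1-1/r}.$$

For each fixed $\delta$ this applies to all but finitely many terms of the sequence. So $\tilde\kappa\tilde\rho$ is uniformly integrable. Finally, Lemma 4 gives

$$\Lambda_h\le C\tilde\kappa\tilde\rho+(\tilde\kappa\tilde\rho)^{1/2}(\tilde\kappa\tilde I)^{1/2},$$

and Cauchy–Schwarz finishes the proof. ∎

## 5. Proof of Theorem 1

We let $h\to0$ and extract subsequences, diagonally in $T$.

### Step 1. Weak limits

Pair $n_h$, $m_h$ or $F_h$ with a fixed smooth compactly supported test function $\varphi$. By the equations, the increment of this pairing between times $s<t$ is at most

$$C_\varphi\Big(|t-s|^{1/2}+\int_{(s-h)_+}^t\!\int\Lambda_h\Big).$$

By Lemma 6 this tends to zero uniformly as $|t-s|+h\to0$. The Arzelà–Ascoli argument gives weakly continuous limits $n,m,F$ with the prescribed initial values. The convergence is uniform in time in the weak topologies of the Definition.

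The same estimate, applied within a single friction step, shows that for every $t>0$

$$\tilde n(t)\rightharpoonup n(t),\qquad \tilde n\tilde u(t)\rightharpoonup m(t),\qquad \tilde F(t)\rightharpoonup F(t).$$

By the second moment bound, $(1+|v|)\tilde F\rightharpoonup(1+|v|)F$ in $L^1(Q_T\times\mathbb R^d)$. Since $L^{2\gamma/(\gamma+1)}$ embeds compactly in $H^{-1}$,

$$n_h\to n,\qquad m_h\to m,\qquad \tilde n\tilde u\to m\qquad\text{in }L^2(0,T;H^{-1}).\tag{21}$$

We may also assume that $u_h\rightharpoonup u$ in $L^2H^1$, that $p(n_h)\rightharpoonup P$ in $L^{1+1/\gamma}$, and that $\tilde G\rightharpoonup G$ in $L^1$. By (18), $G_h\to G$ weakly-* as measures. By (21), $m=nu$, the continuity equation holds, and

$$\partial_tm+\operatorname{div}(m\otimes u)+\nabla P-\mathcal Au=G.\tag{22}$$

### Step 2. Strong convergence of the fluid density

We check that the effective viscous flux argument of [10, 5] works with the measures $G_h$. Fix $b(z)=Nz/(N+z)$ and put

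$$\beta_h=b(n_h),\qquad g_h=(b(n_h)-n_hb'(n_h))\operatorname{div}u_h,\qquad \phi_h=\nabla\Delta^{-1}\beta_h .$$

By (T2), we may assume that $\beta_h\rightharpoonup\beta$ in every $L^a$ with $a<\infty$, uniformly in time, and that $g_h\rightharpoonup g$ in $L^2(Q_T)$. The limits satisfy $\partial_t\beta+\operatorname{div}(\beta u)=g$. By compact embedding, $\phi_h\to\phi=\nabla\Delta^{-1}\beta$ uniformly on $\overline{Q_T}$.

The function $\phi_h$ is continuous, lies in $L^\infty W^{1,a}$ for every finite $a$, and has $\partial_t\phi_h\in L^2L^6$. By mollification, $\psi\phi_h$ is therefore an admissible test function in the momentum equation for $0\le\psi\in C_c^\infty(0,T)$. With $\nu=\mu+\xi$, we get

$$
\begin{aligned}
\iint\psi\,(p(n_h)-\nu\operatorname{div}u_h)\beta_h
={}&\int\psi\Big(\int p(n_h)\Big)\Big(\int\beta_h\Big)dt-\iint\psi'\,m_h\cdot\phi_h\\
&-\iint\psi\,m_h\cdot\nabla\Delta^{-1}g_h-\int\psi\,\phi_h\cdot dG_h\\
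&+\sum_{i,l}\iint\psi\,u_h^i\big(\beta_h\mathcal R_{il}m_h^l-m_h^l\mathcal R_{il}\beta_h\big).
\end{aligned}
$$

Testing (22) with $\psi\phi$ gives the same identity for $P,u,\beta,m,\phi,g,G$.

Each term on the right converges to its counterpart. For the first, second and fourth terms, use the uniform convergence of $\int\beta_h\,dx$ and of $\phi_h$. For the third, use (21). In the last term, (T3) shows that the bracket converges weakly at each time in some $L^a$ with $a>6/5$, with a uniform bound. It therefore converges strongly in $L^2H^{-1}$. We conclude that

$$\lim\iint\psi\,(p(n_h)-\nu\operatorname{div}u_h)\beta_h=\iint\psi\,(P-\nu\operatorname{div}u)\beta .$$

Both $p$ and $b$ are increasing, so $(p(n_h)-P)\big(\beta_h-b(p^{-1}(P))\big)\ge0$. Hence $\liminf\iint\psi\,p(n_h)\beta_h\ge\iint\psi P\beta$, and consequently

$$\liminf\iint\psi\,\beta_h\operatorname{div}u_h\ge\iint\psi\,\beta\operatorname{div}u .$$

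Because $\gamma>2$, we have $\|\beta_h-n_h\|_{L^\infty L^2}\to0$ as $N\to\infty$, uniformly in $h$. The same then holds for $\beta-n$. Letting $N\to\infty$ and $\psi\uparrow\mathbf 1_{(0,t)}$ gives

$$\liminf\int_0^t\!\!\int n_h\operatorname{div}u_h\ge\int_0^t\!\!\int n\operatorname{div}u .$$

Now use (T2) with $z\log z$, for both $n_h$ and $n$. They have the same initial value, and $n_h\operatorname{div}u_h$ is bounded in $L^2L^1$. Thus, whenever $s_h\to t$,

$$\limsup\int n_h\log n_h\,(s_h)\le\int n\log n\,(t).$$

Weak convergence and strict convexity imply $n_h(s_h)\to n(t)$ in $L^1$, and hence in $L^2$. It follows that $P=p(n)$. It also follows that $\tilde n(t)$ and $\tilde\kappa(t)$ converge to $n(t)$ in $L^2$ for every $t>0$.

### Step 3. The coupling terms

By dominated convergence, $\tilde nu\to nu$ in $L^2L^{3/2}\subset L^2H^{-1}$. Together with (21) and Lemma 6, this gives

$$\iint\tilde n|\tilde u-u|^2=\iint(\tilde n\tilde u-\tilde nu)\cdot(\tilde u-u)\to0 .$$

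The piecewise constant functions given by $j_k,\rho_k,u_k$ are bounded in $L^1(Q_T)$. So (16) implies that $\tilde w-\tilde u\to0$ in measure. Along a subsequence,

$$\tilde\kappa\to n,\qquad \tilde\kappa\tilde w\to nu\qquad\text{a.e. in }Q_T .$$

We claim that, for all bounded measurable functions $\varphi_0,\varphi_1$ of $(t,x,v)$,

$$\tilde\kappa\int\tilde F\big(\varphi_0+(v-\tilde w)\cdot\varphi_1\big)dv\ \rightharpoonup\ n\int F\big(\varphi_0+(v-u)\cdot\varphi_1\big)dv\quad\text{in }L^1(Q_T).\tag{23}$$

The left side is bounded by $C\Lambda_h$, so it is weakly relatively compact. By Egorov's theorem, outside a set of arbitrarily small measure, $\tilde\kappa$ and $\tilde\kappa\tilde w$ converge uniformly to bounded functions. Outside that set, the weak convergence of $(1+|v|)\tilde F$ identifies the limit. This proves (23).

In particular, $n\rho\in L^1(Q_T)$ and $G=n(j-\rho u)$. Thus (22) is the required momentum equation. For $\varphi\in C_c^\infty(\mathbb T^d\times\mathbb R^d)$, the scheme gives

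$$\iint(F_h(t)-F_0)\varphi=\int_0^t\!\!\iint\Big(F_h\,v\cdot\nabla_x\varphi+\tilde\kappa\tilde F\big(\Delta_v\varphi-(v-\tilde w)\cdot\nabla_v\varphi\big)\Big)+o(1).$$

The error comes from the last incomplete step, and it vanishes by Lemma 6. By (23), the kinetic equation holds in the limit.

### Step 4. The energy inequality

Fix $t>0$ and let $L=\liminf\int_0^{t-h}\!\int\tilde\kappa\tilde I$. For $\Phi\in C_c^\infty(Q_t\times\mathbb R^d;\mathbb R^d)$, Cauchy–Schwarz at the approximate level and (23) give

$$\Big|\iiint nF\big((v-u)\cdot\Phi-\operatorname{div}_v\Phi\big)\Big|^2\le L\iiint nF|\Phi|^2 .$$

By the Riesz representation theorem, $\nabla_v(nF)+(v-u)nF=nFW$ for some $W$ with $\iiint nF|W|^2\le L$. This says that $\int_0^t\!\int nI(F|u)\le L$.

The energy and the viscous dissipation are convex and weakly lower semicontinuous. Hence (17) gives (2), and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

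Estimate (3) was proved in Section 3. For $s\ge1$ define $\varepsilon=\varepsilon(s)\ge0$ by

$$\varepsilon^2=\int_{s-1}^{s+2}\!\!\int\big(|\nabla u|^2+nI(F|u)\big).$$

By (2), $\varepsilon(s)\to0$ as $s\to\infty$. By (3) and Lemma 4, on this time interval

$$\|G\|_{L^1}\le\|nJ\|_{L^1}\le C\varepsilon,\qquad G=n(j-\rho u).\tag{24}$$

### Step 1. The fluid

Let $V_s=\bar n^{-1}\int m(s)$, which is bounded in $s$. Since $\frac d{dt}\int m=\int G$, estimates (8) and (24) give

$$\|u-V_s\|_{L^2(s-1,s+2;H^1)}\le C\varepsilon .\tag{25}$$

The system is Galilean invariant. Apply (12) in the frame moving with velocity $V_s$, with a fixed cutoff equal to one on $(s,s+1)$. This yields

$$\int_s^{s+1}\!\!\int|n-\bar n|^{\gamma+1}\le C\varepsilon .\tag{26}$$

So the average of $\int n\log(n/\bar n)\,dx$ over $(s,s+1)$ tends to zero. By (T2), its oscillation on that interval is at most $C\varepsilon$. Its value at time $s$ therefore tends to zero. Pinsker's inequality and interpolation give $n(s)\to\bar n$ in $L^a$ for $a<\gamma$.

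### Step 2. Local equilibrium of the particles

By (7),

$$\|F-\rho M_{V_s}\|_{L^1_v}\le\min\big\{2\rho,\ \sqrt{\rho I(F|u)}+\rho|u-V_s|\big\}.$$

Use the second bound on the set where $n\ge\bar n/2$ and $|u-V_s|\le\varepsilon^{1/2}$. By (25) and (26), the rest of $(s,s+1)\times\mathbb T^d$ has measure at most $C\varepsilon$. There use the first bound and the uniform integrability of $\rho$. We obtain

$$\int_s^{s+1}\|F-\rho M_{V_s}\|_{L^1}\,dt\to0 .\tag{27}$$

### Step 3. The particle density becomes constant

Take any sequence $s_i\to\infty$ along which $V_{s_i}$ has a limit $V$. Write $F_i(t)=F(s_i+t)$, and similarly for the other fields.

Fix $0\le\chi\in C_c^\infty(\mathbb R^d)$ with $\chi\not\equiv0$. The constant matrix

$$\mathsf B=\int\chi(v)\,\hat v\otimes\hat v\,M_V\,dv$$

is positive definite. Test the kinetic equation with $\chi(v)\hat v$. By (24) and (27),

$$\mathsf B\nabla_{t,x}\rho_i=\operatorname{Div}R_i+e_i,\qquad R_i,e_i\to0\ \text{ in }L^1(Q_1).\tag{28}$$

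For $\zeta\in C_c^\infty(0,1)$, regard $z_i=\zeta(t)(\rho_i-\bar\rho)$ as a mean-free function on $\mathbb T^{d+1}$. By (28), $\nabla z_i=\operatorname{Div}R_i'+e_i'$, where $R_i'\to0$ in $L^1$ and $e_i'$ is bounded in $L^1$. With all operators acting in $(t,x)$,

$$z_i=\Delta^{-1}\operatorname{div}\operatorname{Div}R_i'+\Delta^{-1}\operatorname{div}e_i' .$$

The second term is relatively compact in $L^1$. In particular, the first term is an $L^1$ function. It tends to zero in measure, by the Calderón–Zygmund weak $(1,1)$ estimate applied after mollification. Since the $z_i$ are uniformly integrable, Vitali's theorem shows that they are relatively compact in $L^1$.

By (28), every limit of the $z_i$ is independent of $x$. It also has zero spatial mean, so it vanishes. As $\zeta$ is arbitrary and $\int\rho_i\,dx=\bar\rho$, we get $\rho_i\to\bar\rho$ in $L^1(Q_1)$. By (27) and the second moment bound,

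$$(1+|v|)(F_i-\bar\rho M_V)\to0\quad\text{in }L^1(Q_1\times\mathbb R^d).$$

### Step 4. Identification of the limit

By (11), $\int(m+j)\,dx$ is conserved. Steps 1 and 3 then give $(\bar n+\bar\rho)V=(\bar n+\bar\rho)U$. Hence $V=U$ for every such sequence, and (4) follows.

Finally, pair $F_i$ or $m_i$ with a test function. By the equations and (24), the increment of this pairing between $t,t'\in[0,1]$ is at most $C|t-t'|^{1/2}+o(1)$. The pairing converges in $L^1(0,1)$ to its equilibrium value, so it also converges at $t=0$. Together with (9), this proves the weak convergence of $F(s)$ and $m(s)$. ∎

## 7. Proof of Theorem 3

The data consist of infinitely many small regions in which both phases are dense. Each region must survive for a short time, and this time is long enough to make $\iint nF$ large.

Since $\gamma<3d/(d+2)$, we can choose $\epsilon\in(0,1)$ with

$$\omega:=(d-\epsilon)\frac{3-\gamma}{2\gamma}-1-3\epsilon>0 .$$

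Let $\ell_1$ be small, and put $\ell_{k+1}=\ell_k^2$ and $\sigma_k=\ell_k^{\epsilon-d}$. Choose disjoint balls $B(x_k,2\ell_k)\subset\mathbb T^d$. Choose $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. For $0\le k\le\infty$ set

$$\rho^{(k)}(x)=\exp\Big(\sum_{1\le i\le k}\chi\Big(\frac{x-x_i}{\ell_i}\Big)\log\sigma_i\Big).$$

Take

$$n_0=(\rho^{(\infty)})^{1/\gamma},\qquad m_0=0,\qquad F_0=\rho^{(\infty)}M_0 .$$

These data are admissible because $\sum_i\ell_i^d\sigma_i\log\sigma_i<\infty$.

Suppose that $(n,u,F)$ satisfies conditions 1 and 2 of the Definition, together with $\partial_tn+\operatorname{div}m=0$ and $\partial_t\rho+\operatorname{div}j=0$. The bound on the supremum in (9) holds for every $\gamma>1$. So $m$ is bounded in $L^{2\gamma/(\gamma+1)}$ and $j$ is bounded in $L^1$.

Fix a finite $k$, and put $\rho_*=\rho^{(k)}$ and $n_*=\rho_*^{1/\gamma}$. These functions are smooth. The relative energy

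$$
\begin{aligned}
\mathcal H_k(t)={}&\int\Big(\frac{|m|^2}{2n}+\Pi(n)-\Pi(n_*)-\Pi'(n_*)(n-n_*)\Big)\\
&+\iint\Big(F\log\frac F{\rho_*M_0}-F+\rho_*M_0\Big)
\end{aligned}
$$

has nonnegative integrands. Initially only the balls with index $i>k$ contribute, so

$$\mathcal H_k(0)\le C\ell_{k+1}^{\epsilon}|\log\ell_{k+1}| .$$

The case $k=0$ shows that the data are arbitrarily close to equilibrium when $\ell_1$ is small. From now on let $k\ge1$. All constants are independent of $k$.

Up to a constant, $\mathcal H_k$ equals $E-\int n\,\Pi'(n_*)-\int\rho\log\rho_*$. The energy inequality and the mass conservation laws therefore give

$$\mathcal H_k(t)\le\mathcal H_k(0)+\int_0^t\!\!\int\big(|m||\nabla\Pi'(n_*)|+|j||\nabla\log\rho_*|\big).$$

We have $\|\nabla\log\rho_*\|_{L^\infty}\le C\ell_k^{-1}|\log\ell_k|$ and $\int\rho_*^2\le C\sigma_k$. Since $|\nabla\Pi'(n_*)|\le C\rho_*^{(\gamma-1)/\gamma}|\nabla\log\rho_*|$, it follows that

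$$\|\nabla\Pi'(n_*)\|_{L^{2\gamma/(\gamma-1)}}\le C\sigma_k^{\frac{\gamma-1}{2\gamma}}\ell_k^{-1}|\log\ell_k| .$$

Put $T_k=\ell_k^{1+2\epsilon}\sigma_k^{-(\gamma-1)/(2\gamma)}$. For large $k$ we have $T_k<T$, and

$$\mathcal H_k(t)\le C\ell_k^{2\epsilon}|\log\ell_k|\qquad(0\le t\le T_k).\tag{29}$$

On $B(x_k,\ell_k)$ we have $\rho_*=n_*^\gamma=\sigma_k$. Consider the points of this ball at which

$$n\le\tfrac12\sigma_k^{1/\gamma}\qquad\text{or}\qquad\int_{|v|\le1}F\,dv\le\tfrac12\sigma_k\int_{|v|\le1}M_0\,dv .$$

At such a point the spatial integrand of $\mathcal H_k$ is at least $c\sigma_k$. In the first case this follows from the strict convexity and homogeneity of $\Pi$. In the second it follows from Jensen's inequality on $\{|v|\le1\}$.

By (29), these points occupy a set of measure at most $C\ell_k^{d+\epsilon}|\log\ell_k|$ at each time $t\le T_k$. For large $k$ this is less than half the ball. Consequently

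$$\int_{Q_T}\int_{|v|\le1}nF\ \ge\ c\,T_k\,\ell_k^d\,\sigma_k^{1+1/\gamma}=c\,\ell_k^{-\omega}\longrightarrow\infty .$$

A weak solution satisfies both mass conservation laws and has $nF\in L^1$. Hence no weak solution exists for these data. ∎
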